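\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\HH{{\mathbb H}}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\MG{\mathcal{M}^{\mathrm{GIT}}}
\def\MK{\mathcal{M}^{\mathrm{K}}}
\def\Xt{\overline{\B^n/\Gamma}^{\mathrm{tor}}}
\def\Xb{\overline{\B^n/\Gamma}^{\mathrm{BB}}}
\def\git{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Toroidal compactifications as weighted Kirwan blow-ups]
{Toroidal compactifications of ball quotients as weighted Kirwan blow-ups}
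\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study GIT quotients which are Baily-Borel compactifications of ball quotients, for an arbitrary reductive group and an arbitrary lattice. Under two conditions in small codimension, we determine the Luna slice at a cusp: the connected stabilizer is a torus, of rank $r$ say, and its characters lie on $r+1$ rays. The toroidal compactification is the weighted Kirwan blow-up whose weights are the divisibilities of these characters. It agrees with the ordinary Kirwan blow-up precisely when only $r+1$ characters occur at each cusp. If this fails and the stabilizers do not jump along a divisor, the two spaces are not even abstractly isomorphic. We also prove, without the two conditions, that their cohomology groups are isomorphic as Hodge structures. This accounts for the behaviour previously found by separate computations for cubic surfaces and for points on $\P^1$.
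\end{abstract}

\maketitle

\section{Introduction}
Hulek-Maeda \cite{HM22} compared two blow-ups of the moduli space of $8$ unordered points on $\P^1$. The first is Kirwan's partial desingularisation of the GIT quotient, and the second is the toroidal compactification of the Deligne-Mostow ball quotient \cite{DM86}. The two have equal Betti numbers, and yet they are not isomorphic. Casalaina-Martin-Grushevsky-Hulek-Laza had found the same for cubic surfaces \cite{CMGHL23,CMGHL24}. For ordered points, on the other hand, the two blow-ups coincide, by Gallardo-Kerr-Schaffler \cite{GKS21}. The comparison has since been carried out for $12$ points \cite{HKM24} and for the Deligne-Mostow list \cite{HM25}.

These results rest on computations in the individual moduli spaces, and Hulek-Maeda suggested that a general mechanism should lie behind them. The purpose of this paper is to identify it. We use neither a modular interpretation nor a Hermitian lattice. The fact that one singularity is both a reductive quotient and a cusp already determines the toroidal boundary in terms of the GIT data.

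\subsection{Main results}
Let a complex reductive group $G$ act on a smooth irreducible projective variety $Y$, with an ample linearisation such that $Y^{\mathrm s}\neq\emptyset$. Put $\MG=Y\git G$ and $n=\dim\MG$, and let $f:\MK\to\MG$ be the Kirwan blow-up \cite{Ki85}. A \emph{uniformisation} of $\MG$ is an isomorphism
\[\phi:\MG\to\Xb\qquad\text{with}\qquad\phi(Y^{\mathrm s}/G)=\B^n/\Gamma,\]
where $n\geq2$ and $\Gamma\subset\mathrm{PU}(1,n)$ is a lattice, not necessarily arithmetic. It gives a diagram
\[\begin{tikzcd}
\MK \ar[r, dashed, "g"] \ar[d, "f"] & \Xt \ar[d, "\pi"] \\
\MG \ar[r, "\phi"] & \Xb.
\end{tikzcd}\]
We identify the two lower spaces. For a cusp $c$, put $\Delta_c=f^{-1}(c)$ and $T_c=\pi^{-1}(c)$. Let $R_c$ be the stabilizer of a point in the closed orbit over $c$, let $R_c^\circ$ be its identity component, and let $N_c$ be the normal space to the orbit at that point.

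For a prime divisor $D\subset Y^{\mathrm s}/G$, let $e(D)$ be the order of the stabilizer over a general point of $D$, divided by the order of the generic stabilizer. We consider the following conditions.
\begin{enumerate}
\item[(T)] For each $D$, the number $e(D)$ divides the ramification index of $\B^n\to\B^n/\Gamma$ over $D$.
\item[(C)] The locus $Y^{\mathrm{ss}}\setminus Y^{\mathrm s}$ has codimension at least $3$, or it has codimension $2$ and all the groups $R_c^\circ$ are abelian.
\end{enumerate}
Condition (T) is a weak compatibility of $\phi$ with the orbifold structures. It is empty when all $e(D)=1$.

The \emph{divisibility} of a nonzero character $\chi$ of a torus is the positive integer $m$ such that $\chi/m$ is a primitive character. Our main result is the following.

\begin{thm}\label{main:structure}
Consider a uniformisation with $n\geq3$ satisfying {\rm(T)} and {\rm(C)}. At every cusp $c$ the following holds.
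\begin{enumerate}
\item $R_c^\circ$ is a torus, of rank $r\geq1$ say. The stabilizer of the cusp in $\Gamma$ has a subgroup of finite index generated by complex reflections.
\item The characters of $R_c^\circ$ on $N_c$ are nonzero and lie on exactly $r+1$ rays. Up to scaling, the generators of these rays satisfy a single linear relation, and its coefficients are all positive.
\item Near $c$, the toroidal compactification is the weighted Kirwan blow-up in which each eigencoordinate on $N_c$ has as its weight the divisibility of its character.
\item If $\mathbf m_j$ is the list of divisibilities on the $j$-th ray, with multiplicities, then
\[T_c\cong\bigl(\P(\mathbf m_0)\times\dots\times\P(\mathbf m_r)\bigr)\big/(R_c/R_c^\circ).\]
\end{enumerate}
\end{thm}

Thus $\Xt$ can be constructed from the GIT problem without knowing $\Gamma$ or $\phi$. Its comparison with $\MK$ becomes a count of characters. Let $B$ be the branch divisor of $\B^n\to\B^n/\Gamma$ with its standard coefficients. We write $\widetilde B$ for its strict transforms, and put $\Delta=\sum\Delta_c$ and $T=\sum T_c$.

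\begin{thm}\label{main:criterion}
Under the assumptions of Theorem \ref{main:structure}, the following are equivalent.
\begin{enumerate}
\item At every cusp, $R_c^\circ$ has exactly $\dim R_c+1$ distinct characters on $N_c$.
\item The map $g$ is an isomorphism.
\item One of $g$ and $g^{-1}$ is a morphism.
\item The map $g$ is a $K$-equivalence of the pairs $(\MK,\widetilde B+\Delta)$ and $(\Xt,\widetilde B+T)$.
\item The pair $(\MK,\widetilde B+\Delta)$ is log canonical.
\end{enumerate}
If $e(D)=1$ for all $D$, they are also equivalent to
\begin{enumerate}
\item[(6)] $\MK$ and $\Xt$ are isomorphic as abstract varieties.
\end{enumerate}
\end{thm}

The equality of Betti numbers has a separate cause, which does not involve the ball. For any GIT quotient as above, let $S_d\subset\MG$ be the set of points whose closed orbit has a stabilizer of dimension $d$. By an \emph{orbifold} we mean a variety with finite quotient singularities.

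\begin{thm}\label{main:cohomology}
Let $h:X\to\MG$ be a birational morphism from a projective orbifold which is an isomorphism over $S_0$. Assume that for $d\geq1$ and $S_d\neq\emptyset$ the reduced preimage $h^{-1}(S_d)$ is an orbifold of pure dimension $n-1$. Then $Rh_*\Q\cong Rf_*\Q$, and $H^k(X,\Q)\cong H^k(\MK,\Q)$ as Hodge structures for all $k$.

In particular, this holds for $X=\Xt$ and every uniformisation. Under the assumptions of Theorem \ref{main:structure}, the rational Chow motives of $\MK$ and $\Xt$ are isomorphic.
\end{thm}

\begin{rem}
Two questions are not settled here. First, Theorem \ref{main:criterion} does not exclude a $K$-equivalence of the underlying varieties without their boundaries. In the cases of \cite{CMGHL24,HM22} this was excluded by means of intersection numbers. Secondly, condition (C) leaves out the Deligne-Mostow weights for which two points have total weight one. For these we only obtain the assertions of Theorem \ref{main:cohomology} about cohomology.
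\end{rem}

\begin{rem}
Weighted projective spaces as quotients of abelian varieties by reflection groups go back to Looijenga \cite{Lo76} and Bernstein-Schwarzman \cite{BS78}. We do not use these results. Theorem \ref{main:structure} (2) can also be read as an obstruction to the existence of a uniformisation. For spaces of weighted points, non-existence results were recently obtained by Nakano-Matsukawa \cite{NM26}.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{main:structure}}
We first show that the finite cover $N_c\git R_c^\circ$ of the cusp is again a cusp, and that its group is generated by reflections. By a theorem of Steinberg, the even cohomology of its link is then generated in degree two. A simple factor of $R_c^\circ$ would give an indecomposable class in degree four, so $R_c^\circ$ is a torus.

Next, we lift the Euler vector field of the cusp to the Luna slice, in the spirit of Schwarz \cite{Sc80}. This presents a finite cover of $T_c$ as a toric variety. That variety is also a finite quotient of an abelian variety, so all its effective divisors are nef. This forces the characters onto $r+1$ rays and determines the weights.

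\subsection{Organization of the paper}
Section \ref{sec:prep} sets up the two local descriptions of a cusp. Section \ref{sec:ext} proves Theorem \ref{main:structure} and the criterion for extending $\phi$. The proof of Theorem \ref{main:criterion} is completed in Section \ref{sec:mmp}, and Theorem \ref{main:cohomology} is proved in Section \ref{sec:coh}. Section \ref{sec:ex} returns to the classical examples.

\section{GIT and ball quotients}\label{sec:prep}
Fix a uniformisation and a cusp $c$. We drop the index $c$ from $R_c$ and $N_c$.

\subsection{The Luna slice}
Put $Q=N\git R$ and $Q^\circ=N\git R^\circ$, and let $\NN\subset N$ be the null cone. By Luna's theorem \cite{Lu73}, the germs $(\MG,c)$ and $(Q,0)$ are \'etale locally isomorphic, compatibly with stabilizers. The point $c$ is isolated among the non-stable points, and scalar multiplication commutes with $R$. Hence every point of $N\setminus\NN$ is stable. In particular, $N^{R^\circ}=0$, and the fibres of $N\setminus\NN\to Q^\circ\setminus\{0\}$ are $R^\circ$-orbits with finite stabilizers. The codimension of $\NN$ is at least that of $Y^{\mathrm{ss}}\setminus Y^{\mathrm s}$.

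Give positive integral weights to linear coordinates on $N$, in such a way that the grading is $R$-invariant. Let
\[I_k\subset\widehat\OO_{\MG,c}=\C[[N]]^R\]
be the ideal of series whose terms all have weight at least $k$. These ideals have finite colength, so they define ideal sheaves on $\MG$. The associated \emph{weighted Kirwan blow-up} is $\Proj\bigoplus_kI_k$. If all weights are one, this is $\MK$ near $c$. Thus $\Delta_c=\P(N)\git R$ is a prime divisor, and $\ord_{\Delta_c}$ is proportional to the order of vanishing at $0\in N$.

\subsection{The cusp}\label{subsec:cusp}
We recall the structure of a cusp; see \cite{Mo12} for non-arithmetic lattices. Write the ball as $\{(z,u)\in\C\times\C^{n-1}\mid\operatorname{Im}z>|u|^2\}$, with the cusp at infinity, and let $\Gamma_c$ be the stabilizer of this boundary point. For a sufficiently small horoball
\[\HH=\{\operatorname{Im}z-|u|^2>t\},\qquad t\gg0,\]
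the quotient $\HH/\Gamma_c$ is a punctured neighbourhood of $c$.

Let $\Gamma'\subset\Gamma_c$ have finite index. It acts on the variable $u$ through a cocompact discrete group of affine isometries, with finite linear part. It contains a normal subgroup $\Lambda$ of finite index such that $\HH/\Lambda$ is a punctured neighbourhood of the zero section in $L^{-1}$. Here $L$ is an ample line bundle on an abelian variety $A$ of dimension $n-1$. The group $F=\Gamma'/\Lambda$ acts by line bundle automorphisms. Hence $\HH/\Gamma'$ is a punctured neighbourhood of the vertex of the cone
\[\Spec\bigoplus_{k\geq0}H^0(A,L^k)^F.\]

Let $\xi$ be the Euler derivation of this graded ring and of its completion. The toroidal compactification is the blow-up defined by the filtration by eigenvalues of $\xi$, and its boundary divisor is $A/F$. We shall use two consequences.
\begin{enumerate}
\item[(i)] Every effective divisor on $A/F$ is nef, because the same is true on $A$.
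\item[(ii)] The vector field $\xi$ is tangent to the image of the mirror of any reflection in $\Gamma_c$. Indeed, $\Gamma_c$ commutes with the real translations of $z$.
\end{enumerate}

\section{The toroidal boundary and extendability}\label{sec:ext}
In this section and the next, we assume $n\geq3$, (T) and (C). In particular, $\NN$ has codimension at least two.

\subsection{The stabilizer at a cusp}

\begin{lem}\label{lem:cover}
There is a subgroup $\Gamma^\circ\subset\Gamma_c$ of finite index such that $Q^\circ\to Q$ is identified with $\HH/\Gamma^\circ\to\HH/\Gamma_c$ over a punctured neighbourhood of $0$. The local fundamental group of the smooth locus of $(Q^\circ,0)$ is trivial, and $\Gamma^\circ$ is generated by reflections.
\end{lem}
\begin{proof}
The map $Q^\circ\to Q$ is a finite Galois cover with one point over $0$. At a stable point with stabilizer $H$ and slice $S$, it has the local form $S/(H\cap R^\circ)\to S/H$. Over a general point of a divisor $D$, the group $H$ acts on $S$ through a cyclic group of order $e(D)$. Hence the ramification index over $D$ divides $e(D)$.

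By (T), the normalized pullback of the cover to $\HH$ is unramified in codimension one. It is \'etale by purity, and it splits because $\HH$ is simply connected. Thus $\HH\to Q$ lifts to $Q^\circ$. The lift is equivariant for a homomorphism from $\Gamma_c$ to the Galois group, and we let $\Gamma^\circ$ be the kernel. As $Q^\circ$ is normal, its germ at $0$ is irreducible. The first assertion follows.

Since $Q^\circ$ is a cone, the local fundamental group in question is $\pi_1(Q^\circ_{\mathrm{sm}}\setminus\{0\})$. The preimage of $Q^\circ_{\mathrm{sm}}\setminus\{0\}$ in $N$ has a complement of codimension at least two, so it is simply connected. It maps onto $Q^\circ_{\mathrm{sm}}\setminus\{0\}$ with connected fibres. This proves the second assertion.

Remove from $\HH$ all fixed loci of subgroups of $\Gamma^\circ$ which have codimension at least two. The remaining set $\HH'$ is simply connected. By Armstrong's theorem \cite{Ar68}, the group $\pi_1(\HH'/\Gamma^\circ)$ is the quotient of $\Gamma^\circ$ by the subgroup generated by the elements with a fixed point in $\HH'$, that is, by the reflections. But $\HH'/\Gamma^\circ$ is the smooth locus of $\HH/\Gamma^\circ$ with an analytic subset of codimension at least two removed. Hence this quotient is trivial.
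\end{proof}

We denote the toroidal boundary divisor of $\HH/\Gamma^\circ$ by $T^\circ$.

\begin{prop}\label{prop:torus}
The group $R^\circ$ is a torus.
\end{prop}
\begin{proof}
By (C), we may assume that $\NN$ has codimension at least three. By Lemma \ref{lem:cover}, the linear part $W$ of $\Gamma^\circ$ is a finite reflection group on $V=\C^{n-1}$. We have $V^W=0$, since the affine reflections in $\Gamma^\circ$ preserve the orthogonal projection to $V^W$, while the group they generate is cocompact. Hence $W=\prod W_j$ and $V=\bigoplus V_j$, with $W_j$ an irreducible reflection group on $V_j$.

Steinberg's theorem says that the representations $\bigwedge^pV_j$ of $W_j$, for $0\leq p\leq\dim V_j$, are irreducible and pairwise non-isomorphic; see \cite[Chapter 9]{LT09}. The invariants in $\bigwedge V_j^*\otimes\bigwedge\overline{V_j^*}$ are therefore spanned by the powers of an invariant K\"ahler form $\omega_j$. We obtain
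\[H^*(T^\circ,\C)=\Bigl(\bigwedge V^*\otimes\bigwedge\overline{V^*}\Bigr)^W=\bigotimes_j\C[\omega_j]/(\omega_j^{\dim V_j+1}).\]
Take $F$-invariants in the Gysin sequence of $L^{-1}$ over $A$. Since $T^\circ$ has no odd cohomology, the even cohomology of $\HH/\Gamma^\circ$ is a quotient of $H^*(T^\circ,\C)$. In particular, it is generated in degree two.

On the other hand,
\[H^i(\HH/\Gamma^\circ,\C)=H^i(Q^\circ\setminus\{0\},\C)=H^i_{R^\circ}(N\setminus\NN,\C).\]
Cohomology of $N$ with support in $\NN$ vanishes in degrees less than six. So for $i\leq4$ the last group is $H^i(BR^\circ,\C)$. It follows that every invariant quadratic form on the Lie algebra of $R^\circ$ is a polynomial in invariant linear forms. The Killing form therefore vanishes on the derived algebra. As $R^\circ$ is reductive, it is a torus.
\end{proof}

\subsection{Lifting the Euler field}
Let $r=\dim R^\circ$, which is positive because $c$ is not stable. Put $\widehat\OO=\C[[N]]^{R^\circ}$. By Lemma \ref{lem:cover}, this ring carries the Euler derivation $\xi$ of the cusp $\HH/\Gamma^\circ$.

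\begin{prop}\label{prop:lift}
There are formal coordinates $x_i$ on $N$, which are eigenvectors for $R^\circ$, and positive integers $w_i$, such that $\sum w_ix_i\,\partial/\partial x_i$ induces a positive multiple of $\xi$ on $\widehat\OO$.
\end{prop}
\begin{proof}
Let $\mathfrak r$ be the Lie algebra of $R^\circ$. Let $B^\circ\subset Q^\circ$ be the union of the divisors along which the stabilizer in $R^\circ$ jumps. Let $\mathcal V$ be the coherent sheaf on $Q^\circ$ of invariant vector fields on $N$. On $Q^\circ\setminus\{0\}$ there is an exact sequence
\begin{equation}\label{eq:fields}
0\to\OO_{Q^\circ}\otimes\mathfrak r\to\mathcal V\to\Theta_{Q^\circ}(-\log B^\circ)\to0.
\end{equation}
To see this, write $N$ \'etale locally as $R^\circ\times_HS$, with $H$ finite and $S$ smooth. There $\mathcal V=(\OO_S^H\otimes\mathfrak r)\oplus\Theta_S^H$. The sheaves $\Theta_S^H$ and $\Theta_{S/H}(-\log B^\circ)$ are reflexive and agree in codimension one, so they are equal.

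We pull \eqref{eq:fields} back to the punctured spectrum $P$ of $\widehat\OO$. Each component of $B^\circ$ lies over a divisor $D$ with $e(D)>1$. By (T), its branches at $0$ are images of mirrors of $\Gamma_c$. By \ref{subsec:cusp}(ii), $\xi$ is therefore a section of $\Theta_{Q^\circ}(-\log B^\circ)$ on $P$.

Rings of torus invariants are Cohen-Macaulay \cite{Ho72}, and $n\geq3$. Hence $H^1(P,\OO_P)=0$, and $\xi$ lifts to a section of $\mathcal V$ on $P$. The local cohomology of $\mathcal V$ at $0$ is
\[\bigl(H^i_{\NN}(\C[N])\otimes N\bigr)^{R^\circ},\]
which vanishes for $i=0,1$. The lift therefore extends over the closed point. It gives an $R^\circ$-invariant continuous derivation $\eta$ of $\C[[N]]$ inducing $\xi$.

As $N^{R^\circ}=0$, the derivation $\eta$ preserves the maximal ideal $\m$. Its Jordan decompositions on the algebras $\C[[N]]/\m^k$ are compatible, so its semisimple part is again an invariant derivation. This semisimple part still induces $\xi$, because $\xi$ is semisimple on the image of $\widehat\OO$ in each of these algebras. We may thus assume that $\eta$ is semisimple. Choosing a complement to $\m^2$ in $\m$ which is stable under $R^\circ$ and $\eta$, we obtain coordinates $x_i$ with characters $\chi_i$ and with $\eta(x_i)=\lambda_ix_i$.

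If $\prod x_i^{k_i}$ is a non-constant invariant monomial, then $\sum k_i\lambda_i$ is an eigenvalue of $\xi$ on the maximal ideal of $\widehat\OO$, hence a positive integer. Apply a $\Q$-linear projection $\C\to\Q$ to the $\lambda_i$. This makes them rational and leaves these sums unchanged. The function $\sum k_i\lambda_i$ is positive on the nonzero elements of the cone
\[\Bigl\{k_i\geq0,\ \sum k_i\chi_i=0\Bigr\}.\]
By Farkas' lemma there is a rational cocharacter $\nu$ of $R^\circ$ with $\lambda_i+\langle\chi_i,\nu\rangle>0$ for all $i$. Adding $\nu$ does not change the action on invariants. Clearing denominators gives the $w_i$.
\end{proof}

\subsection{Determination of the weights}
For positive integers $w=(w_i)$, let
\[P_w=\Proj\C[x_i]^{R^\circ}=(N\setminus\NN)/(R^\circ\times\C^\times),\]
where the grading, and the action of $\C^\times$, are given by $w$. This is a projective simplicial toric variety. The next lemma is the form we need of the description of toric varieties with equal nef and effective cones; compare Fujino-Sato \cite{FS09}.

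\begin{lem}\label{lem:rays}
Suppose that every effective divisor on $P_w$ is nef. Then the vectors $(\chi_i,w_i)\in\Q^{r+1}$ lie on exactly $r+1$ rays. These rays are linearly independent, and $(0,1)$ is in the interior of the cone which they span.
\end{lem}
\begin{proof}
Since $\NN$ has codimension at least two, the rational class group of $P_w$ is the rational character group $\Q^{r+1}$ of $R^\circ\times\C^\times$. The toric divisor $\{x_i=0\}$ has a class on the ray through $v_i=(\chi_i,w_i)$, and $(0,1)$ is ample.

At each torus fixed point $p$, exactly $r+1$ coordinates are nonzero. The corresponding $v_i$ are linearly independent and span a cone $\sigma_p$. The nef cone is $\bigcap_p\sigma_p$; see \cite[Section 15.2]{CLS11}. By assumption it contains every $v_i$. Hence each $\sigma_p$ equals the cone $\sigma$ spanned by all the $v_i$. No facet of a polytope contains all the vertices, so each $x_i$ is nonzero at some $p$. Thus each $v_i$ lies on an edge of the simplicial cone $\sigma$.
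\end{proof}

\subsection{Proof of Theorem \ref{main:structure}}
Part (1) is Lemma \ref{lem:cover} together with Proposition \ref{prop:torus}.

Take $x_i$ and $w$ as in Proposition \ref{prop:lift}. Then $\ord_{T^\circ}$ is proportional to the $w$-order on $\widehat\OO$, and $T^\circ\cong P_w$. By \ref{subsec:cusp}(i), Lemma \ref{lem:rays} applies. Let $\epsilon_0,\dots,\epsilon_r$ generate the rays, and write
\[(0,1)=\sum_ja_j\epsilon_j,\qquad a_j>0.\]
Since $r\geq1$, no $\epsilon_j$ is proportional to $(0,1)$. We normalize $\epsilon_j$ so that its first component $\rho_j$ is a primitive character. Up to scaling, the only relation among the $\rho_j$ is $\sum a_j\rho_j=0$. In particular they are distinct. If $(\chi_i,w_i)$ lies on the ray with index $j(i)$, then
\[(\chi_i,w_i)=m_i\epsilon_{j(i)},\]
where $m_i$ is the divisibility of $\chi_i$. This proves (2).

An invariant monomial $\prod x_i^{k_i}$ of $w$-weight $s$ satisfies $\sum k_im_i\epsilon_{j(i)}=(0,s)$. Hence
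\begin{equation}\label{eq:balance}
\sum_{j(i)=j}k_im_i=a_js\qquad\text{for every }j.
\end{equation}
Its $m$-weight is therefore $s\sum a_j$. Thus $\ord_{T^\circ}$ is proportional to the $m$-order in the coordinates $x_i$.

We claim that the filtration by $m$-order is the same in all systems of formal eigencoordinates. Consider a monomial with character $m_i\rho_j$, and let $b_l\geq0$ be the $m$-weight of its part on the $l$-th ray. From $\sum b_l\rho_l=m_i\rho_j$ we get $b_l=m_i\delta_{jl}+ta_l$ for some $t$. Taking $l\neq j$ shows that $t\geq0$. So the monomial has $m$-weight at least $m_i$, and equivariant coordinate changes preserve the filtration, as claimed.

We may therefore use linear eigencoordinates. Their $m$-grading is $R$-invariant, because automorphisms of $R^\circ$ preserve divisibility. The restriction of $\ord_{T^\circ}$ to $\C[[N]]^R$ is proportional to $\ord_{T_c}$. The two filtrations hence define the same blow-up, which proves (3).

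Finally, $T^\circ\cong P_m$. The $r+1$ characters $(\rho_j,1)$ are linearly independent, so they define an isogeny $R^\circ\times\C^\times\to(\C^\times)^{r+1}$. By \eqref{eq:balance}, the null cone is the locus where all the coordinates on some ray vanish. Thus $P_m=\prod_j\P(\mathbf m_j)$, and (4) follows. \qed

\begin{prop}\label{prop:extend}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{main:criterion} are equivalent. They hold if and only if $\ord_{\Delta_c}=\ord_{T_c}$ for all $c$.
\end{prop}
\begin{proof}
The divisors $-\Delta$ and $-T$ are relatively ample. Each blow-up is thus the $\Proj$ of the algebra of valuation ideals of its exceptional divisors. So $g$ is an isomorphism if and only if the valuations agree. If $g$ is a morphism, it maps $\Delta_c$ onto $T_c$, and the valuations agree because both varieties are normal. The same applies to $g^{-1}$.

If (1) holds, then $m_i$ is constant on each ray. By \eqref{eq:balance}, the degree of an invariant monomial is then proportional to its weight, so the valuations agree.

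Conversely, the normalization of $\MK$ in the local cover $Q^\circ$ has exceptional divisor $P_{(1,\dots,1)}$, and that of $\Xt$ has exceptional divisor $T^\circ$. If $g$ is an isomorphism, these divisors are isomorphic. By Lemma \ref{lem:rays}, the vectors $(\chi_i,1)$ then lie on $r+1$ rays, which is (1).
\end{proof}

\section{Canonical bundles and abstract isomorphisms}\label{sec:mmp}

\subsection{Relation to the minimal model program}
We show that (2), (4) and (5) of Theorem \ref{main:criterion} are equivalent. This follows the argument with log canonical centres in \cite{HM22,HKM24}.

Near $T_c$, the pair $(\Xt,\widetilde B+T)$ is the quotient by $F$ of the total space of $L^{-1}$ with its zero section. Hence it is purely log terminal. The log canonical bundle of that total space is trivial. It follows that $K_{\MG}+B$ is $\Q$-Cartier and that
\[K_{\Xt}+\widetilde B+T=\pi^*(K_{\MG}+B).\]
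Therefore $T_c$ has log discrepancy zero with respect to $(\MG,B)$, and every other divisor centred at $c$ has positive log discrepancy.

The implication (2)$\Rightarrow$(4) is clear. The implication (4)$\Rightarrow$(5) holds because the toroidal pair is log canonical. Let $\alpha_c\geq0$ be the log discrepancy of $\Delta_c$ with respect to $(\MG,B)$, so that
\[K_{\MK}+\widetilde B+\Delta=f^*(K_{\MG}+B)+\sum_c\alpha_c\Delta_c.\]
If (2) fails, then $\alpha_c>0$ for some $c$, by Proposition \ref{prop:extend}. The centre of $T_c$ on $\MK$ lies in $\Delta_c$. Hence the log discrepancy of $T_c$ with respect to $(\MK,\widetilde B+\Delta)$ is
\[-\alpha_c\ord_{T_c}(\Delta_c)<0,\]
and (5) fails.

\subsection{Proof of Theorem \ref{main:criterion}}
It remains to prove (6)$\Rightarrow$(1) when all $e(D)=1$. For this we need to recognize the boundary intrinsically.

Let $X$ be a projective orbifold of dimension $n\geq3$. Call a prime divisor $E\subset X$ \emph{negative} if $-E|_E$ is ample. Call it \emph{cusp-like} if, in addition, every other prime divisor of $X$ has nef restriction to $E$. A cusp-like divisor $E$ is disjoint from every other negative divisor $E'$. Otherwise $E\cap E'$ would contain a curve $C$, and we would have both $E'\cdot C\geq0$ and $E'\cdot C<0$. In particular, the cusp-like divisors are numerically independent, so there are finitely many.

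The divisors $\Delta_c$ are negative, and the divisors $T_c$ are cusp-like by \ref{subsec:cusp}(i). On either compactification, a cusp-like divisor which is not a boundary component is therefore contained in the common open set $\B^n/\Gamma$. A complete divisor in this open set is cusp-like on one compactification if and only if it is so on the other.

Suppose that $\MK\cong\Xt$. The two varieties then have the same finite list of analytic germs along cusp-like divisors, counted with multiplicity. Cancel the germs which lie in $\B^n/\Gamma$. On one side all the $T_c$ remain, and on the other side some of the $\Delta_c$. Hence every $\Delta_c$ is cusp-like, and the germ of $\MK$ along $\Delta_c$ is isomorphic to the germ of $\Xt$ along some $T_{c'}$.

Contracting these divisors gives an isomorphism of germs $(Q_c,0)\cong(Q_{c'},0)$. As all $e(D)=1$, the cover $Q_c^\circ\to Q_c$ is \'etale in codimension one. By Lemma \ref{lem:cover}, it is the cover determined by the universal covering of the smooth locus of the germ. The same holds at $c'$. The isomorphism therefore lifts to these covers, and to the normalizations of the two blow-ups in them. Comparing exceptional divisors, we see that the variety $P_{(1,\dots,1)}$ at $c$ is isomorphic to the divisor $T^\circ$ at $c'$. By \ref{subsec:cusp}(i) and Lemma \ref{lem:rays}, the torus $R_c^\circ$ has exactly $\dim R_c+1$ characters on $N_c$. \qed

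\section{Cohomology}\label{sec:coh}
The idea is to recover an exceptional divisor from the weights on the cohomology of its punctured neighbourhood, a mixed Hodge structure studied by Durfee \cite{Du83}. We apply this to one stratum at a time. Until Subsection \ref{subsec:motives}, the GIT quotient is arbitrary.

\subsection{The exceptional divisors of the Kirwan blow-up}
Kirwan's construction repeatedly blows up the locus of semistable points whose stabilizer has maximal dimension, and passes to the new semistable locus. The centres are smooth. The points discarded at a step form the strict transform of the set of points whose orbit closure meets the centre; see \cite{Ki85,Re89}. Put $U_d=S_0\cup\dots\cup S_d$. This set is open, and $S_d$ is closed in it.

\begin{lem}\label{lem:kirwan}
If $d\geq1$ and $S_d\neq\emptyset$, then $f^{-1}(S_d)$ is an orbifold of pure dimension $n-1$.
\end{lem}
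\begin{proof}
Over $U_d$, the first step blows up the locus with $d$-dimensional stabilizers. After this step, the preimage of $S_d$ is the semistable part $\mathcal E$ of the exceptional divisor. A point of $\mathcal E$ is a normal line on which some non-constant homogeneous invariant of the slice representation is nonzero. Its connected stabilizer therefore acts trivially on the normal bundle of $\mathcal E$.

Let $Z$ be the next centre, let $y\in Z\cap\mathcal E$, and let $H$ be the connected stabilizer of $y$, which is reductive. The tangent space of $Z$ at $y$ contains all $H$-fixed tangent vectors, and these surject onto the normal line of $\mathcal E$. Hence $Z$ is transversal to $\mathcal E$. The preimage of $\mathcal E$ is again a smooth divisor, and its normal bundle is the pullback of the previous one. The argument can thus be repeated. In the end, $f^{-1}(S_d)$ is the geometric quotient of a smooth divisor consisting of stable points.
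\end{proof}

\subsection{Comparison of the direct images}
We prove the first part of Theorem \ref{main:cohomology}, using mixed Hodge modules \cite{Sa90}. All functors are derived. For a variety $S$, let $K(S)$ be the Grothendieck group of mixed Hodge modules on $S$, and let $\mathbb L$ be the operator given by the Tate twist $(-1)$. The group $K(S)$ is free on the simple objects, and $\mathbb L$ raises their weights by two. Hence $1-\mathbb L$ is injective.

We claim that $[h_*\Q_X]\in K(\MG)$ is the same for all $h$ as in the theorem. We prove this over $U_d$ by induction on $d$, the case $d=0$ being clear. Let
\[i:S_d\hookrightarrow U_d,\qquad j:U_{d-1}\hookrightarrow U_d\]
be the inclusions. Let $\tilde\imath$ and $\tilde\jmath$ be their base changes to $X$, and put $E=h^{-1}(S_d)$. Both $X$ and $E$ are rational homology manifolds, so duality gives $\tilde\imath^{\,!}\Q_X\cong\Q_E(-1)[-2]$. We obtain a distinguished triangle
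\[\Q_E(-1)[-2]\to\Q_E\to\tilde\imath^{\,*}\tilde\jmath_*\Q\xrightarrow{+1}.\]
Pushing forward and using proper base change, we find
\[(1-\mathbb L)\,[i^*h_*\Q_X]=[i^*j_*j^*h_*\Q_X]\qquad\text{in }K(S_d).\]
By induction, the right-hand side does not depend on $h$. Hence neither does $[i^*h_*\Q_X]$. A class on $U_d$ is determined by its restrictions to $U_{d-1}$ and $S_d$, and the claim follows.

The complex $h_*\Q_X[n]$ is pure of weight $n$. It is therefore the direct sum of its shifted cohomology modules, and the $k$-th of these is semisimple of weight $n+k$. Modules of different weights cannot cancel in $K(\MG)$. So the class of this complex determines it up to isomorphism. By Lemma \ref{lem:kirwan}, the map $f$ is one of the maps allowed for $h$. Thus $h_*\Q_X\cong f_*\Q_{\MK}$, and taking cohomology gives the isomorphism of Hodge structures.

For a uniformisation, the sets $S_d$ with $d\geq1$ consist of cusps, and each $T_c$ is an orbifold of dimension $n-1$. The result therefore applies to $X=\Xt$.

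\subsection{Chow motives}\label{subsec:motives}
Now assume $n\geq3$, (T) and (C). We work with Voevodsky's motives over $\C$, with rational coefficients. The motive of a projective orbifold is a Chow motive \cite{Ch12}, and $\operatorname{Hom}(M,M'[1])=0$ for Chow motives $M$ and $M'$ \cite{Vo00}. With $U=\B^n/\Gamma$, there are distinguished triangles
\[M(\Delta)\to M(\MK)\to M^c(U),\qquad M(T)\to M(\Xt)\to M^c(U).\]
The homotopy fibre product of the two middle terms over $M^c(U)$ is an extension of $M(\MK)$ by $M(T)$. It is also an extension of $M(\Xt)$ by $M(\Delta)$. Both extensions split, so
\[M(\MK)\oplus M(T)\cong M(\Xt)\oplus M(\Delta).\]
The components of $\Delta$ and $T$ are finite quotients of projective simplicial toric varieties, so their motives are sums of powers of the Lefschetz motive. They have equal Betti numbers, as one sees from the stalks of $Rf_*\Q\cong R\pi_*\Q$. Hence $M(\Delta)\cong M(T)$. Each power of the Lefschetz motive has endomorphism ring $\Q$, and can therefore be cancelled from a direct sum. This completes the proof of Theorem \ref{main:cohomology}. \qed

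\section{The classical cases}\label{sec:ex}
We indicate how the known examples are read off from Theorems \ref{main:structure} and \ref{main:criterion}.

\subsection{8 and 12 unordered points}
Let $Y=\P^{2k}$ and $G=\SL_2(\C)$, with $k=4$ or $k=6$. The strictly semistable locus has codimension $k-1\geq3$. The stable forms with extra automorphisms have codimension at least two, so all $e(D)=1$. At $x_0^kx_1^k$, the characters on the slice are $\pm4,\pm6,\dots,\pm2k$. After rescaling, the toroidal weights are thus $2,3,\dots,k$ on each of two rays. The boundary is a finite quotient of $\P(2,\dots,k)^2$.

More than two characters occur. Hence the two compactifications are not isomorphic as abstract varieties, although their Chow motives are. For $k=4$ this recovers the non-extendability, the non-isomorphism and the equality of Betti numbers in \cite{HM22}.

\subsection{8 ordered points}
For $Y=(\P^1)^8$, the characters at each cusp are $\pm2$, each with multiplicity three. So the two compactifications coincide, as shown in \cite{GKS21}, and the boundary components are copies of $\P^2\times\P^2$.

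\subsection{Cubic surfaces}
Here the period map is an isomorphism of orbifolds on the smooth locus \cite{ACT02}, and a general nodal cubic has no nontrivial automorphisms. Thus (T) holds. The strictly semistable locus has codimension two. The connected stabilizer of $x_0x_1x_2+x_3^3$ is a torus of rank two, which acts on $x_0,x_1,x_2$ by primitive characters with $\rho_0+\rho_1+\rho_2=0$. So (C) holds as well.

The slice is spanned by the monomials $x_j^2x_3$ and $x_j^3$ for $j=0,1,2$, with characters $2\rho_j$ and $3\rho_j$. The toroidal compactification is therefore the weighted Kirwan blow-up with weights $(2,3;2,3;2,3)$. Six characters occur instead of three, so neither $g$ nor $g^{-1}$ is a morphism, in agreement with \cite{CMGHL24}.

\end{document}
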